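\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Bases of root functions]{Bases of root functions of 1D Dirac
operators with arbitrary two-point boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Dirac type operators
$$Ly=iJ\frac{dy}{dx}+vy,\qquad Cy(0)+Dy(\pi)=0,$$
with a real invertible diagonal $m\times m$ matrix $J$, a summable
potential $v$ and arbitrary two-point boundary conditions, we determine
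when the root functions contain a Riesz basis in $L^2$. This happens if
and only if the boundary conditions are regular and the principal parts
of the inverse characteristic matrix are uniformly bounded. It is also
equivalent to the existence of a complete uniformly minimal system of
root functions in some $L^p$, $1<p<\infty$.

If the boundary conditions are not regular, then no potential gives a
basis of root functions, even with parentheses. Nothing is assumed about
the location or the multiplicities of the eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

Let $J$ be a real invertible diagonal $m\times m$ matrix, and let $v$ be
a complex $m\times m$ matrix function with entries in $L^1([0,\pi])$. We
study the operator $L$ generated by the expression
\begin{equation}\label{op}
\ell y=iJ\frac{dy}{dx}+v(x)y,\qquad 0\le x\le\pi,
\end{equation}
and the boundary conditions ($bc$)
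\begin{equation}\label{bc}
Uy:=Cy(0)+Dy(\pi)=0,\qquad \operatorname{rank}\,(C\;\;D)=m,
\end{equation}
where $C,D$ are $m\times m$ matrices. The classical Dirac operator
corresponds to $J=\diag(1,-1)$. The aim of this paper is to decide, for
every $v$ and every $bc$, whether the root functions of $L$ contain a
Riesz basis.

Set $B=-J^{-1}=\diag(b_1,\dots,b_m)$, and let $\Pi_+$ and $\Pi_-$ be the
projections onto the coordinates with $b_j>0$ and $b_j<0$. Following
Birkhoff and Langer \cite{BL}, we call $bc$ \emph{regular} if both
matrices
\begin{equation}\label{T}
T_+=C\Pi_++D\Pi_-,\qquad T_-=C\Pi_-+D\Pi_+
\end{equation}
are invertible.

For the classical operator with an $L^2$-potential and periodic or
antiperiodic $bc$, Djakov and Mityagin \cite{DM1} proved that a Riesz
basis of root functions exists exactly when two functionals
$\beta_n^\pm$ of the potential are comparable along the open gaps. In
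\cite{DM2} they gave equivalent criteria, one of them modelled on that of
Gesztesy and Tkachenko \cite{GT} for Hill operators, and treated
$L^p$-spaces. For general regular $bc$ the root functions form a Riesz
basis with parentheses, which are not needed if $bc$ is strictly regular.
See \cite{DM3} for $L^2$-potentials, \cite{SS,LM1} for $L^1$-potentials,
\cite{Sa} for $L^p$-spaces, and \cite{LM2} for $m\times m$ systems. Makin
\cite{Ma1} found when the parentheses can be removed for the classical
operator with an $L^1$-potential and regular $bc$.

If $bc$ is not regular, the potential is no longer a minor perturbation.
The root functions are incomplete for $v=0$, but they are complete for
large classes of potentials \cite{MO,LM3,Ma3}. To our knowledge, it has
not been decided whether they can form a basis. For scalar differential
operators, Minkin \cite{Mi} deduced regularity from the unconditional
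basis property. As Makin points out in \cite{Ma2}, this requires bounded
multiplicities, whereas for degenerate $bc$ the multiplicities may be
unbounded. For port-Hamiltonian systems, Jacob, Kaiser and Zwart
\cite{JKZ} deduced regularity under the assumptions that the operator
generates a semigroup and is Riesz spectral with a bounded nilpotent part.

Our main result is Theorem~\ref{main}. Let $M(\lambda)$ be the
characteristic matrix of $L$, and let $1<p<\infty$. We prove that the root
functions contain a Riesz basis in $L^2$ if and only if they contain a
basis in $L^p$, if and only if they contain a complete uniformly minimal
system in $L^p$, and if and only if
\begin{quote}
\emph{$bc$ is regular, and the coefficients of the principal parts of
$M^{-1}$ at the eigenvalues are uniformly bounded.}
\end{quote}
Theorem~\ref{par} shows that regularity alone is necessary and sufficient
for the basis property with parentheses, the size of the parentheses being
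unrestricted. The necessity of regularity in the two theorems is the main
new point, and it is new already for the classical operator. The criterion
for regular $m\times m$ systems extends those of \cite{DM1,DM2,Ma1}.

Section 2 collects the estimates we need. Theorems \ref{par} and
\ref{main} are proved in Sections 3 and 4. In Section 5 we return to the
classical operator and show that the hypotheses cannot be relaxed.

\section{Preliminaries}

1. Throughout, $1<p<\infty$, $1/p+1/q=1$,
$L^p=L^p([0,\pi],\mathbb C^m)$ and $\langle f,g\rangle=\int_0^\pi g^*f\,dx$.
We write $|\cdot|$ for the Euclidean norm and the corresponding matrix
norm. Positive constants $c,c',\dots$, and those implied by $\asymp$, may
depend on $L$, $p$ and explicitly fixed parameters, but never on the
spectral parameter. We set
$$\beta=\tfrac12\min_j|b_j|,\quad \sigma_+=\pi\sum_{b_j<0}|b_j|,\quad
\sigma_-=\pi\sum_{b_j>0}b_j,\quad \sigma=\sigma_++\sigma_-.$$

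The domain of $L$ in $L^p$ consists of the absolutely continuous $y$ with
$\ell y\in L^p$ and $Uy=0$. A \emph{root function} is any nonzero element
of $\ker(L-\lambda)^k$ for some $\lambda$ and $k$. Root functions are
continuous and do not depend on $p$. A system $(f_j)$ is \emph{uniformly
minimal} in $L^p$ if it has a biorthogonal system $(g_j)$ with
$\sup_j\|f_j\|_p\|g_j\|_q<\infty$. Every basis is complete and uniformly
minimal. Bounded projections $S_n$ in $L^2$ with $S_nS_k=0$ for $n\ne k$
form a \emph{Riesz basis of projections} if $f=\sum S_nf$ unconditionally
for every $f$. In that case $\|f\|_2^2\asymp\sum\|S_nf\|_2^2$; see
\cite[Chapter 6]{GK}.

The equation $(\ell-\lambda)y=f$ can be written as
\begin{equation}\label{ode}
y'=i\lambda By+Vy+iBf,\qquad V=-iBv .
\end{equation}
Let $Y(\lambda)=Y(x,\lambda)$ be the fundamental matrix of the homogeneous
equation with $Y(0,\lambda)=I$. It is entire in $\lambda$, and
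$|Y(x,\lambda)^{\pm1}|\le c\,e^{\pi|B||\im\lambda|}$ by Gronwall's
inequality. The \emph{characteristic matrix} and determinant are
$$M(\lambda)=C+DY(\pi,\lambda),\qquad \Delta(\lambda)=\det M(\lambda).$$

We use the following standard facts (see \cite{Na,MO,LM2}). The adjoint
$L^*$ is again an operator of the form \eqref{op}, \eqref{bc}, with
potential $v^*$, and $L^{**}=L$. If $\Delta\equiv0$, every complex number
is an eigenvalue. Otherwise the spectrum $Sp\,L$ is the zero set of
$\Delta$, and the dimension $k_\lambda$ of the root subspace $E_\lambda$
is the order of the zero $\lambda$. The resolvent
$R(\mu)=(L-\mu)^{-1}$ is then given by
\begin{equation}\label{res}
R(\mu)f=iY(x,\mu)\int_0^xY(t,\mu)^{-1}Bf(t)\,dt-Y(x,\mu)M(\mu)^{-1}DF(\mu),
\end{equation}
where $F(\mu)$ is the value of the first term at $x=\pi$. The Riesz
projection onto $E_\lambda$ is $P_\lambda=-\operatorname{Res}_\lambda R$.
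For a finite set $\Lambda\subset Sp\,L$ we put
$P_\Lambda=\sum_{\lambda\in\Lambda}P_\lambda$. By \eqref{res}, this is an
integral operator with a bounded kernel. Finally, for
$\lambda\in Sp\,L$ we write
\begin{equation}\label{rho}
M(\mu)^{-1}=\sum_{j=1}^{k_\lambda}\frac{A_j(\lambda)}{(\mu-\lambda)^j}+O(1)
\quad(\mu\to\lambda),\qquad \rho(\lambda)=\sum_j|A_j(\lambda)| .
\end{equation}

We may and do assume that
\begin{equation}\label{off}
v_{jk}=0\quad\text{whenever}\quad b_j=b_k .
\end{equation}
Indeed, let $v_d$ be the part of $v$ formed by these entries, and let
$W'=-iBv_dW$, $W(0)=I$. Then $W$ commutes with $J$, and the substitution
$y=W\tilde y$ replaces $v$ by $W^{-1}(v-v_d)W$ and $D$ by $DW(\pi)$. It is
an isomorphism of every $L^p$, it preserves $M$, and it multiplies $T_\pm$
on the right by invertible matrices.
\bigskip

2. We begin with horizontal strips. Put $Y_j=\partial_\lambda^jY/j!$, so
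that $(\ell-\lambda)Y_j=Y_{j-1}$, with $Y_{-1}=0$.

\begin{lemma}\label{strip}
Fix $h>0$ and $K\in\mathbb N$, and let $|\im\lambda|\le h$.

(a) $Y(x,\lambda)-e^{i\lambda Bx}\to0$ uniformly as $|\re\lambda|\to\infty$.

(b) $\|\sum_{j<K}Y_j(\lambda)\xi_j\|_p\asymp\sum_{j<K}|\xi_j|$ for
$\xi_j\in\mathbb C^m$.

(c) For $f,g\in L^2$, let $F$ be as in \eqref{res} and
$G(\lambda)=\int_0^\pi g(x)^*Y(x,\lambda)\,dx$. Then
$$\sum_{n\in\mathbb Z}\sup|F|^2\le c\|f\|_2^2,\qquad
\sum_{n\in\mathbb Z}\sup|G|^2\le c\|g\|_2^2,$$
where the $n$-th supremum is taken over $|\re\lambda-n|\le2$,
$|\im\lambda|\le h$.
\end{lemma}

\begin{proof}
(a) The bounded matrix $Z=e^{-i\lambda Bx}Y$ satisfies $Z'=V_\lambda Z$,
where $V_\lambda=e^{-i\lambda Bx}Ve^{i\lambda Bx}$. By \eqref{off} and the
Riemann--Lebesgue lemma, $I_\lambda(x)=\int_0^xV_\lambda\to0$ uniformly.
Integration by parts gives
$Z(x)-I=I_\lambda(x)Z(x)-\int_0^xI_\lambda V_\lambda Z\to0$.

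(b) By (a) and the Cauchy estimates,
$Y_j-e^{i\lambda Bx}(iBx)^j/j!\to0$ uniformly. This proves (b) for large
$|\lambda|$. For bounded $\lambda$ use compactness: the relations
$(\ell-\lambda)Y_j=Y_{j-1}$ show that the columns of $Y_0,\dots,Y_{K-1}$
are linearly independent for each $\lambda$.

(c) We have
$$Y(x,\lambda)=\sum_{k\ge0}\ \int\limits_{0<t_1<\dots<t_k<x}
e^{i\lambda B(x-t_k)}V(t_k)e^{i\lambda B(t_k-t_{k-1})}\cdots
V(t_1)e^{i\lambda Bt_1}\,dt .$$
The variable $x$ enters only the first factor. On any line
$\im\lambda=\tau$ with $|\tau|\le h+1$, the function
$\int_{t_k}^\pi g(x)^*e^{i\lambda B(x-t_k)}dx$ has $L^2$-norm at most
$c\|g\|_2$, by Plancherel's theorem. The product of the other factors is
at most $c\prod|V(t_j)|$. By Minkowski's inequality, the $L^2$-norm of $G$
on the line is at most $c\|g\|_2\sum_k\|V\|_1^k/k!$. Since $|G|^2$ is
subharmonic, the claim for $G$ follows. For $F$ use the same series for
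$Y(\pi,\lambda)Y(t,\lambda)^{-1}$, in which $t$ enters only the last
factor.
\end{proof}
\bigskip

3. Next we consider half-planes. Let
$\gamma_\pm y=\Pi_\pm y(0)+\Pi_\mp y(\pi)$, so that
$U=T_+\gamma_++T_-\gamma_-$. Put
$$\omega_\tau(x)=e^{-\beta\tau x}+e^{-\beta\tau(\pi-x)},\qquad
\varepsilon(\tau)=e^{-\beta\tau}+\sup_x\int_0^\pi e^{-\beta\tau|x-t|}|V(t)|\,dt .$$
Since $V\in L^1$, the function $\varepsilon(\tau)$ decreases to $0$ as
$\tau\to\infty$.

\begin{lemma}\label{half}
There is $\tau_0\ge1$ such that for $\tau=\pm\im\lambda\ge\tau_0$ the
problem $(\ell-\lambda)y=f$, $\gamma_\pm y=\xi$ has a unique solution
$y=\Phi_\pm(\lambda)\xi+R_\pm(\lambda)f$. It is analytic in $\lambda$, and
\begin{gather}
|\Phi_\pm(x,\lambda)|\le2\omega_\tau(x),\qquad
|R_\pm f(x)|\le c\int_0^\pi e^{-\beta\tau|x-t|}|f(t)|\,dt,\label{h1}\\
\|\Phi_\pm\xi\|_p\asymp\tau^{-1/p}|\xi|,\quad
\|R_\pm f\|_p\le c\tau^{-1}\|f\|_p,\quad
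|UR_\pm f|\le c\tau^{-1/q}\|f\|_p,\label{h2}\\
M_\pm(\lambda):=U\Phi_\pm(\lambda)=T_\pm+O(\varepsilon(\tau)),\qquad
|\det\Phi_\pm(0,\lambda)|\asymp e^{-\sigma_\pm\tau}.\label{h3}
\end{gather}
\end{lemma}

\begin{proof}
We take the upper signs; the other case is symmetric. The problem is
equivalent to
\begin{equation}\label{int}
y(x)=\Phi^0(x)\xi+\int_0^\pi\mathcal G(x-t)\,\big(Vy+iBf\big)(t)\,dt .
\end{equation}
Here $\Phi^0(x)=e^{i\lambda Bx}\Pi_++e^{i\lambda B(x-\pi)}\Pi_-$, and
$\mathcal G(s)$ equals $e^{i\lambda Bs}\Pi_+$ for $s>0$ and
$-e^{i\lambda Bs}\Pi_-$ for $s<0$. Thus
$|\mathcal G(s)|\le e^{-2\beta\tau|s|}$.

If a positive weight satisfies
$\omega(t)\le e^{\beta\tau|x-t|}\omega(x)$, then the operator
$y\mapsto\int\mathcal GVy$ has norm at most $\varepsilon(\tau)$ with
respect to $\sup|y|/\omega$. So \eqref{int} is solved by iteration when
$\varepsilon(\tau)\le1/2$. The weights $\omega_\tau$ and
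$\int e^{-\beta\tau|x-t|}|f(t)|dt$ give \eqref{h1} and
$|\Phi_+-\Phi^0|\le2\varepsilon(\tau)\omega_\tau$. For large $\tau$ these
bounds imply \eqref{h2}, by the inequalities of Young and H\"older. They
also give $|\gamma_-\Phi_+|\le c\varepsilon(\tau)$, which is the first
part of \eqref{h3}.

Split $Y$, $V$, $B$ into blocks according to $\Pi_\pm$. Since
$Y=\Phi_+\Phi_+(0,\lambda)^{-1}$, we have
$1/\det\Phi_+(0,\lambda)=\det\gamma_+Y=\det Y_{--}(\pi)$. The solvability
of the problem and the bound \eqref{h1} hold on every interval $[0,x]$,
with the same constants. Applying them to the solutions with
$\Pi_+y(0)=0$, we see that $Y_{--}(x)$ is invertible and
$|Y_{+-}(x)Y_{--}(x)^{-1}|\le4$. By \eqref{ode},
$$(\log\det Y_{--})'=\tr\big(i\lambda B_{--}+V_{--}+V_{-+}Y_{+-}Y_{--}^{-1}\big)
=i\lambda\tr B_{--}+O(|V|).$$
Integration over $[0,\pi]$ gives the second part of \eqref{h3}.
\end{proof}

In the half-planes of Lemma~\ref{half} we therefore have
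\begin{equation}\label{h4}
|\Delta|\asymp e^{\sigma_\pm\tau}|\det M_\pm|,\qquad
YM^{-1}=\Phi_\pm M_\pm^{-1},\qquad
R=R_\pm-\Phi_\pm M_\pm^{-1}UR_\pm ,
\end{equation}
the last two formulas being valid where $\Delta\ne0$.

\begin{lemma}\label{corr}
Let $\tau_0$ be large enough, $\lambda\in\mathbb C$ and
$\tau=\max(|\im\lambda|,\tau_0)$. For every $\eta\in\mathbb C^m$ there is
$w$, with $\ell w$ continuous, such that
$$Uw=\eta,\qquad \tau\|w\|_p+\|(\ell-\lambda)w\|_p\le c\,\tau^{1/q}|\eta| .$$
\end{lemma}

\begin{proof}
Let $\lambda_\pm=\re\lambda\pm i\tau$. The matrix $(T_+\;\,T_-)$ has rank
$m$. By \eqref{h3}, we can solve
$M_+(\lambda_+)\xi_++M_-(\lambda_-)\xi_-=\eta$ with
$|\xi_\pm|\le c|\eta|$. Take
$w=\Phi_+(\lambda_+)\xi_++\Phi_-(\lambda_-)\xi_-$ and use \eqref{h2}.
\end{proof}

For such a $w$ and any $\mu\notin Sp\,L$,
\begin{equation}\label{lift}
Y(\mu)M(\mu)^{-1}\eta=w-R(\mu)(\ell-\mu)w,
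\end{equation}
because both sides solve the problem $(\ell-\mu)y=0$, $Uy=\eta$. In
particular, the principal part of $YM^{-1}\eta$ at an eigenvalue $\lambda$
has coefficients in $E_\lambda$.
\bigskip

4. The last two lemmas of this section relate $M$ to the root functions.

\begin{lemma}\label{proj}
Let $\Delta\not\equiv0$, and fix $h$ and $K$. For the eigenvalues with
$|\im\lambda|\le h$ and $k_\lambda\le K$ we have
$\|P_\lambda\|_p\asymp\rho(\lambda)$, and $\|f\|_p\asymp\|f\|_2$ for
$f\in E_\lambda$.
\end{lemma}

\begin{proof}
Every $f\in E_\lambda$ has the form $\sum_{j<K}Y_j(\lambda)\xi_j$. So
Lemma~\ref{strip}(b) gives $\|f\|_p\asymp\|f\|_2$ and
$\|(L-\lambda)f\|_p\le c\|f\|_p$. The bound
$\|P_\lambda\|_p\le c\rho(\lambda)$ follows from \eqref{res} and the
Cauchy estimates for $Y$ and $F$. Conversely, take $w$ from
Lemma~\ref{corr} and compare the residues at $\lambda$ in \eqref{lift}:
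$$\sum_jY_{j-1}(\lambda)A_j(\lambda)\eta
=P_\lambda(\ell-\lambda)w-(L-\lambda)P_\lambda w .$$
The right side has norm at most $c\|P_\lambda\|_p|\eta|$. By
Lemma~\ref{strip}(b), $\rho(\lambda)\le c\|P_\lambda\|_p$.
\end{proof}

That completeness forces maximal growth of a characteristic determinant is
familiar from dissipative operators \cite{GK} and delay equations
\cite{VL}. We need the following version.

\begin{lemma}\label{dens}
If the root functions of $L$ are complete in $L^p$, then
$\Delta\not\equiv0$ and
\begin{equation}\label{count}
n(r):=\sum_{|\lambda|\le r}k_\lambda=\frac{\sigma r}{\pi}+o(r),\qquad
r\to\infty .
\end{equation}
In particular, $\max_{|\lambda|\le r}k_\lambda=o(r)$.
\end{lemma}

\begin{proof}
The spectra of $L$ and $L^*$ are complex conjugate, with equal
multiplicities. Interchanging the two operators, we may assume instead
that the root functions of $L^*$ are complete in $L^q$.

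If $\Delta\equiv0$, Cramer's rule gives an entire vector function
$\xi\not\equiv0$ with $M\xi=0$. Each root function of $L^*$ is orthogonal
to $Y(\mu)\xi(\mu)$ for all $\mu$ but one, hence for all $\mu$. This
contradicts completeness.

So $\Delta\not\equiv0$. It has exponential type and is bounded on
$\mathbb R$. Let
$h_\pm=\limsup_{\tau\to\infty}\tau^{-1}\log|\Delta(\pm i\tau)|$. By the
Cartwright--Levinson theorem \cite[Lecture 17]{Le},
$n(r)=(h_++h_-)r/\pi+o(r)$. By \eqref{h4}, $h_\pm\le\sigma_\pm$. We show
that $h_+\ge\sigma_+$; the proof for $h_-$ is the same.

For $|\eta|=1$, the $L^p$-valued function
$\Psi(\mu)=Y(\mu)\adj M(\mu)\,\eta$ is entire, of exponential type, and
bounded on $\mathbb R$ by a constant $c$. Let $g$ be a finite sum of root
functions of $L^*$. By \eqref{lift}, $\langle\Psi(\mu),g\rangle$ is the
product of $\Delta(\mu)$ and a rational function. The
Phragm\'en--Lindel\"of theorem gives
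$|\langle\Psi(i\tau),g\rangle|\le c\|g\|_qe^{h_+\tau}$ for $\tau>0$. Such
$g$ are dense, so $\|\Psi(i\tau)\|_p\le ce^{h_+\tau}$. By \eqref{h4} and
\eqref{h2},
$$|M_+(i\tau)^{-1}|\le c\,\tau^{1/p}e^{h_+\tau}/|\Delta(i\tau)| .$$
The right side is $e^{o(\tau)}$ along a sequence $\tau\to\infty$. Along
this sequence $|\det M_+(i\tau)|\ge e^{-o(\tau)}$, and \eqref{h4} yields
$h_+\ge\sigma_+$.

Finally, $k_\lambda\le n(|\lambda|)-n(|\lambda|-1)=o(|\lambda|)$.
\end{proof}

\section{Bases with parentheses}

\begin{theorem}\label{par}
(A) If $bc$ is regular, then $Sp\,L$ lies in a horizontal strip and splits
into finite sets $\Lambda_n$, $n\in\mathbb Z$, of uniformly bounded total
multiplicity, with the following properties. The projections
$S_n=P_{\Lambda_n}$ form a Riesz basis of projections in $L^2$, and
$\sum_{n=-a}^bS_nf\to f$ in $L^p$ as $a,b\to\infty$, for every $f\in L^p$.

(B) If $bc$ is not regular and $\Delta\not\equiv0$, then there is no
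sequence of finite sets $\Lambda_n\subset Sp\,L$ such that
$P_{\Lambda_n}f\to f$ weakly in $L^p$ for every $f\in L^p$.
\end{theorem}

{\em Remark.} If $\Delta\equiv0$, the root functions are incomplete by
Lemma~\ref{dens}. Part (A) is known for $m=2$ \cite{SS,LM1,Sa}, and we do
not claim its $L^2$ statement as new for any $m$ (see \cite{LM2}). We
include a proof by the usual contour method for completeness.

\begin{proof}
(A) By \eqref{h2}--\eqref{h4}, there is $h$ such that $M_\pm^{-1}$ is
bounded for $\pm\im\mu\ge h$, and
\begin{equation}\label{out}
\|R(\mu)\|_p\le c/|\im\mu|\quad\text{for}\quad|\im\mu|\ge h .
\end{equation}
Moreover, $|\Delta|\asymp1$ on the lines $\im\mu=\pm h$. Hence the
translates $\Delta(t+\cdot)$, $t\in\mathbb R$, form a normal family none
of whose limits vanishes identically. Hurwitz's theorem has two
consequences. First, the number of zeros of $\Delta$ with
$|\re\lambda-t|\le1$ is bounded uniformly in $t$. So we can choose
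$t_n\in[n,n+1/2]$ such that the lines $\re\mu=t_n$ stay at a fixed
positive distance from $Sp\,L$. Second, $|\Delta|$ is then uniformly
bounded below on the boundaries of the rectangles
$$Q_n=\{t_n<\re\mu<t_{n+1},\ |\im\mu|<h\}.$$
Thus $M^{-1}$ and $R$ are uniformly bounded on $\partial Q_n$. Let
$\Lambda_n=Q_n\cap Sp\,L$.

By \eqref{res},
$\langle S_nf,g\rangle=\frac1{2\pi i}\int_{\partial Q_n}GM^{-1}DF\,d\mu$.
Lemma~\ref{strip}(c) gives
$\sum_n|\langle S_nf,g\rangle|\le c\|f\|_2\|g\|_2$. Therefore $\sum S_nf$
converges unconditionally in $L^2$. The difference $f_0=f-\sum S_nf$ is
annihilated by every $P_\lambda$, so $R(\mu)f_0$ is entire. It is bounded
in the strip by the maximum principle in $Q_n$. By \eqref{out} and
Liouville's theorem, $f_0=0$.

Next we bound $\sum_{n=-a}^bS_n$ in $L^p$. Write it as an integral of $R$
over the rectangle with sides $\re\mu=t_{-a}$, $\re\mu=t_{b+1}$ and
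$\im\mu=\pm H$. By \eqref{out}, the horizontal sides contribute $o(1)$ as
$H\to\infty$. The parts of the vertical sides with $|\im\mu|\le h$
contribute $O(1)$. It remains to bound
$\int_{h<|\tau|<H}R(t+i\tau)\,d\tau$ uniformly in $t$ and $H$.

Let $R^0$ be the operator $R_\pm$ for $v=0$. On the $j$-th component it is
the compression to $[0,\pi]$ of the Fourier multiplier
$(\zeta/b_j-\mu)^{-1}$ on the line. Its integral corresponds to the
multiplier $2\arctan(u/h)-2\arctan(u/H)$, where $u=\zeta/b_j-t$. This
function is bounded by $\pi$ and has total variation at most $4\pi$. By
Stechkin's theorem on multipliers of bounded variation, it is a uniformly
bounded multiplier in $L^p$. Further, by \eqref{h4}, \eqref{int} and
\eqref{h1},
$$|(R-R^0)f(x)|\le\iint e^{-\beta|\tau|(|x-s|+|x'-s'|)}\,|f(x')|\,dx'\,d\nu(s,s').$$
Here $\nu$ is a fixed finite measure: a multiple of $|V(s)|ds$ on the
diagonal $s=s'$, plus point masses at the corners of $[0,\pi]^2$.
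Integration in $\tau$ produces an average of the kernels
$c/(|x-s|+|x'-s'|)$. These are uniformly bounded in $L^p$ by Hilbert's
inequality.

So the partial sums are uniformly bounded in each $L^p$. For bounded $f$
they converge in $L^2$, hence in $L^p$ by H\"older's inequality. The claim
follows by density.
\bigskip

(B) Suppose that $\mathcal N=\ker T_+\ne\{0\}$; the case of $T_-$ is
symmetric. For $\lambda=i\tau$, $\tau\ge\tau_0$, put
$$X_\tau=\Phi_+(i\tau)\mathcal N .$$
We show that a spectral projection of moderate norm almost preserves
$X_\tau$, and therefore cannot pass from being nearly zero on $X_\tau$ to
being nearly the identity as $\tau$ varies. All norms and distances below
are taken in $L^p$, and $\varepsilon=\varepsilon(\tau)$.

First, for every $y$ in the domain of $L$,
\begin{equation}\label{gap}
\dist(y,X_\tau)\le c\big(\varepsilon\|y\|+\tau^{-1}\|(L-i\tau)y\|\big).
\end{equation}
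Indeed, let $f=(L-i\tau)y$, so that $y=\Phi_+\xi+R_+f$ and
$M_+\xi=-UR_+f$. By \eqref{h2} and \eqref{h3},
$$\tau^{-1/p}|\xi|\le c(\|y\|+\tau^{-1}\|f\|),\qquad
\dist(\xi,\mathcal N)\le c|T_+\xi|\le c(\varepsilon|\xi|+\tau^{-1/q}\|f\|).$$
Since
$\dist(y,X_\tau)\le\|R_+f\|+c\tau^{-1/p}\dist(\xi,\mathcal N)$, we get
\eqref{gap}.

Now let $P=P_\Lambda$, and let $u\in X_\tau$, $\|u\|=1$. Then
$|Uu|\le c\varepsilon\tau^{1/p}$. Lemma~\ref{corr} gives $w$ with
$Uw=Uu$, $\|w\|\le c\varepsilon$ and
$\|(\ell-i\tau)w\|\le c\varepsilon\tau$. The function $u-w$ lies in the
domain of $L$, and $P$ commutes with $L$. Applying \eqref{gap} to
$y=P(u-w)$, we obtain
$$Pu=u'+e,\qquad u'\in X_\tau,\qquad \|e\|\le c_0\varepsilon\|P\|,$$
where $c_0$ does not depend on $\Lambda$ or $\tau$. Let
$a(\tau)=\|P|_{X_\tau}\|\le\|P\|$. Since $Pu=Pu'+Pe$ and
$\|u'\|\le a(\tau)+\|e\|$, it follows that
\begin{equation}\label{idem}
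a(\tau)\le a(\tau)^2+2c_0\varepsilon(\tau)\|P\|^2 .
\end{equation}

Given $\kappa$, choose $\tau_1\ge\tau_0$ with
$8c_0\varepsilon(\tau_1)\kappa^2<1$. If $\|P\|\le\kappa$, then
\eqref{idem} shows that $a(\tau)\ne1/2$ for $\tau\ge\tau_1$. The function
$a$ is continuous. It tends to $0$ at infinity, because $P$ has a bounded
kernel and $\|u\|_1\le c\tau^{-1/q}\|u\|_p$ on $X_\tau$. Hence
\begin{equation}\label{halfb}
\|P_\Lambda u\|\le\tfrac12\|u\|\quad\text{for all } u\in X_{\tau_1}
\text{ and all } \Lambda \text{ with } \|P_\Lambda\|\le\kappa .
\end{equation}
If $P_{\Lambda_n}f\to f$ weakly for all $f$, then
$\kappa=\sup_n\|P_{\Lambda_n}\|$ is finite. For nonzero
$u\in X_{\tau_1}$ we have $\|u\|\le\liminf\|P_{\Lambda_n}u\|$, which
contradicts \eqref{halfb}.
\end{proof}

\section{Riesz bases of root functions}

\begin{theorem}\label{main}
Let $L$ be any operator of the form \eqref{op}, \eqref{bc} with
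$v\in L^1$, and let $1<p<\infty$. The following are equivalent.

(i) There is a Riesz basis in $L^2$ consisting of root functions of $L$.

(ii) There is a basis in $L^p$ consisting of root functions of $L$.

(iii) There is a complete uniformly minimal system in $L^p$ consisting of
root functions of $L$.

(iv) The boundary conditions are regular, and
$\sup_{\lambda\in Sp\,L}\rho(\lambda)<\infty$.
\end{theorem}

{\em Remark.} At a simple eigenvalue,
$\rho(\lambda)=|\adj M(\lambda)|/|\Delta'(\lambda)|$. In (ii) and (iii)
the functions may be chosen freely in the root subspaces and listed in any
order. So when the multiplicities are unbounded, Theorem~\ref{par}(B) does
not by itself exclude (ii).

We first prove two lemmas under the assumption
\begin{equation}\label{um}
\Delta\not\equiv0,\qquad \|P_\lambda\|_p\le\kappa\,k_\lambda
\quad\text{for all } \lambda\in Sp\,L ,
\end{equation}
where $\kappa\ge1$ is a constant. To each eigenvalue we assign the
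\emph{scale}
$$s_\lambda=\max\big(k_\lambda^{3/2},\,|\im\lambda|\big)\ge1 .$$
The first lemma says that eigenvalues of large scale are sparse. The idea
that too many nearby eigenvalues would have almost dependent
eigenfunctions appears in Minkin's paper \cite{Mi}. Here it is extended to
eigenvalues of high multiplicity.

\begin{lemma}\label{sparse}
If \eqref{um} holds, then there is $N$ such that, for all $s\ge1$ and
$t\in\mathbb R$, at most $N$ distinct eigenvalues satisfy
\begin{equation}\label{box}
|\re\lambda-t|\le s,\qquad s\le s_\lambda<2s .
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta=1/(4\kappa(m+1))$. Say that an eigenvalue $\lambda$ is
\emph{attached} to a point $\mu\in\mathbb C$ if some solution $u$ of
$\ell u=\mu u$ with $\|u\|_p=1$ satisfies
$\dist(u,E_\lambda)\le\delta/k_\lambda$.

At most $m$ eigenvalues are attached to one point. Indeed, suppose that
$\lambda_0,\dots,\lambda_m$ are attached to $\mu$, with multiplicities
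$k_j$ and solutions $u_j=f_j+r_j$, where $f_j\in E_{\lambda_j}$ and
$\|r_j\|_p\le\delta/k_j$. There is a nontrivial relation
$\sum a_ju_j=0$. Applying $P_{\lambda_i}$ and using
$\|f_i\|_p\ge1/2$, we get
$$\frac{|a_i|}{k_i}\le2\kappa\delta\sum_j\frac{|a_j|}{k_j}.$$
Summation over $i$ gives $1\le2\kappa\delta(m+1)=1/2$, which is absurd.

So it suffices to find a bounded number of points such that each
eigenvalue in \eqref{box} is attached to one of them. By symmetry we
consider only $\im\lambda\ge0$. Write $k=k_\lambda$, and let
$s_0\ge4\tau_0$ be a large constant, specified below.

\emph{Case 1: $s\le s_0$.} Then $k$ and $\im\lambda$ are at most $2s_0$.
Let $Y(\lambda)\xi$ be an eigenfunction with $|\xi|=1$. For
$|\mu-\lambda|\le1$ we have $\|Y(\mu)\xi\|_p\asymp1$ and
$\|Y(\mu)\xi-Y(\lambda)\xi\|_p\le c|\mu-\lambda|$. Thus $\lambda$ is
attached to every point of a disc of fixed radius centered at $\lambda$,
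and a net of bounded cardinality suffices.

For the other two cases we need an estimate of the distance to
$E_\lambda$. Let $\im\mu\ge\tau_0$, and let $d$ be the minimum of
$\dist(\Phi_+(\mu)\xi,E_\lambda)$ over $|\xi|=1$. Let $e_1,\dots,e_m$ be
the standard basis of $\mathbb C^m$. By the Hahn--Banach theorem there are
$g_1,\dots,g_m\in L^q$ which annihilate $E_\lambda$ and satisfy
$\|g_j\|_q\le1$ and $\langle\Phi_+(\mu)e_i,g_j\rangle=d\,\delta_{ij}$.
Consider the entire function
$$\varphi(z)=e^{i\sigma_+z}\det\big(\langle Y(z)e_i,g_j\rangle\big)_{i,j}.$$
By \eqref{lift}, the functions $\langle Y(z)M(z)^{-1}e_i,g_j\rangle$ are
analytic at $\lambda$. So $\varphi/\Delta$ is analytic at $\lambda$, that
is, \emph{$\varphi$ vanishes at $\lambda$ to order at least $k$}. By
\eqref{h3},
$|\varphi(z)|\asymp|\det(\langle\Phi_+(z)e_i,g_j\rangle)|$ for
$\im z\ge\tau_0$. Hence, with constants independent of $\lambda$ and
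$\mu$,
\begin{equation}\label{phi}
|\varphi(z)|\le c(\im z)^{-m/p}\quad(\im z\ge\tau_0),\qquad
|\varphi(z)|\le c\,e^{c_1\max(0,-\im z)}\quad(z\in\mathbb C).
\end{equation}
Also $|\varphi(\mu)|\asymp d^m$. By \eqref{h2}, there is a solution $u$ of
$\ell u=\mu u$ with $\|u\|_p=1$ and
\begin{equation}\label{du}
\dist(u,E_\lambda)\le c\,(\im\mu)^{1/p}\,|\varphi(\mu)|^{1/m}.
\end{equation}

\emph{Case 2: $s>s_0$ and $s_\lambda=\im\lambda$.} On the disc
$|z-\lambda|\le s/2$ we have $|\varphi|\le cs^{-m/p}$. If
$|\mu-\lambda|\le\theta s/2$ with $\theta<1$, the Schwarz lemma gives
$|\varphi(\mu)|\le cs^{-m/p}\theta^k$. The right side of \eqref{du} is
then at most $c\,\theta^{k/m}$. For a small fixed $\theta$ this is at most
$\delta/k$ for all $k\ge1$. So a $(\theta s/2)$-net in the rectangle
$|\re z-t|\le s$, $s\le\im z\le2s$ suffices.

\emph{Case 3: $s>s_0$ and $s_\lambda=k^{3/2}$.} We show that $\lambda$ is
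attached to $\mu=t+4is$. By \eqref{phi}, $|\varphi|\le ce^k$ on the disc
$|z-\lambda|\le k/c_1$. By the Schwarz lemma, $|\varphi|\le ce^{-k}$ for
$|z-\lambda|\le e^{-2}k/c_1$. In the half-plane $\im z\ge\im\lambda$ we
thus have $|\varphi|\le c$ everywhere, and $|\varphi|\le ce^{-k}$ on a
boundary segment of length $2e^{-2}k/c_1$ centered at $\lambda$. Since
$$2s\le\im(\mu-\lambda)\le4s,\qquad|\re(\mu-\lambda)|\le s,\qquad k\le2s,$$
the harmonic measure of this segment at $\mu$ is at least $c'k/s$. By the
two constants theorem and $s\le k^{3/2}$,
$$|\varphi(\mu)|\le c\,e^{-c'k^2/s}\le c\,e^{-c'\sqrt k}.$$
The right side of \eqref{du} is at most $ck^{3/2}e^{-c'\sqrt k/m}$. As
$k>s_0^{2/3}$, this is less than $\delta/k$ if $s_0$ is large enough.
\end{proof}

The second lemma says that, for non-regular $bc$, there are too few
eigenvalues of bounded scale. We use a classical bound
\cite[Part III, Problem 206.2]{PS}. Suppose that a nonzero sum
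$\sum a_je^{i\omega_jz}$ has at most $n$ terms, and that the real numbers
$\omega_j$ lie in an interval of length $l$. Then the sum has at most
$lH/\pi+n$ zeros, counted with multiplicity, in the strip $|\re z|\le H$.

\begin{lemma}\label{few}
Suppose that \eqref{um} holds and $bc$ is not regular. Fix $H,K\ge1$.
The following is true for all real $t$ with $|t|$ large enough. If all
eigenvalues in the rectangle
$$Q(t)=\{|\re\lambda-t|\le H+1,\ |\im\lambda|\le K+1\}$$
satisfy $s_\lambda\le K$, then those among them with
$|\re\lambda-t|\le H$ have total multiplicity at most
$$(\sigma-2\pi\beta)(H+1)/\pi+2^m .$$
\end{lemma}

\begin{proof}
Suppose that the claim fails along a sequence $|t_n|\to\infty$. By
Lemma~\ref{sparse}, the number of eigenvalues in $Q(t_n)$ is bounded.
Passing to a subsequence, we may assume that these eigenvalues, shifted by
$-t_n$, converge to finitely many points, and that
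$e^{i\pi t_nB}\to\Theta$, a diagonal unitary matrix. By
Lemma~\ref{strip}(a),
$$M_n(z):=M(t_n+z)\to M_\infty(z):=C+D\Theta e^{i\pi zB}$$
locally uniformly. Let $r\ge1$ be the maximal rank of $M_\infty(z)$, and
let $\psi\not\equiv0$ be an $r\times r$ minor of $M_\infty$.

The function $\psi$ is an exponential sum with at most $2^m$ terms. Its
frequencies have the form $\pi\sum_{j\in I}b_j$, where $I$ is a subset of
the columns of the minor. We claim that they lie in an interval of length
$\sigma-2\pi\beta$. If $r<m$, this holds because a column is missing. If
$r=m$, the extreme frequencies $-\sigma_+$ and $\sigma_-$ have
coefficients $\det T_+$ and $\det T_-$, up to unimodular factors. One of
these vanishes, and all other frequencies are at distance at least
$2\pi\beta$ from the corresponding extreme one. This proves the claim. So
$\psi$ has at most $(\sigma-2\pi\beta)(H+1)/\pi+2^m$ zeros with
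$|\re z|\le H+1$.

Choose $a\in(0,1)$ such that the boundary $\Gamma$ of the rectangle
$|\re z|<H+a$, $|\im z|<K+a$ avoids the zeros of $\psi$ and the limits of
the shifted eigenvalues. We get a contradiction if we show that, for large
$n$, the function $\det M_n$ has no more zeros inside $\Gamma$ than
$\psi$. For $r=m$ this is Hurwitz's theorem.

Let $r<m$. Permute the rows and columns so that $\psi$ is the upper left
minor. Let $\psi_n$ be the same minor of $M_n$, and let $\Sigma_n$ be the
Schur complement of the corresponding block. Then
$\det M_n=\psi_n\det\Sigma_n$, and $\Sigma_n^{-1}$ is the lower right
block of $M_n^{-1}$. Since $M_\infty$ has rank $r$ on $\Gamma$, we have
$\Sigma_n\to0$ uniformly on $\Gamma$. Write
$$\Sigma_n^{-1}=X_n+Z_n,$$
where $X_n$ is the sum of the principal parts at the poles inside
$\Gamma$, and $Z_n$ is analytic on and inside $\Gamma$. By \eqref{um} and
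Lemma~\ref{proj}, the matrices $X_n$ are uniformly bounded on $\Gamma$.
Hence
$$\Sigma_nZ_n=I-\Sigma_nX_n\to I\quad\text{uniformly on }\Gamma .$$
For large $n$, the winding number of $\det\Sigma_n$ along $\Gamma$ is
therefore minus that of the analytic function $\det Z_n$, so it is
nonpositive. By the argument principle, $\det M_n$ has no more zeros
inside $\Gamma$ than $\psi_n$. The latter has as many as $\psi$, by
Hurwitz's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(iv) $\Rightarrow$ (i), (ii). By Theorem~\ref{par}(A), the eigenvalues lie
in a strip and have bounded multiplicities. By Lemma~\ref{proj}, the
projections $P_\lambda$ are uniformly bounded in $L^2$ and in $L^p$.
Choose an orthonormal basis in each $E_\lambda$. Since the sets
$\Lambda_n$ have bounded cardinality and $P_\lambda=P_\lambda S_n$ for
$\lambda\in\Lambda_n$,
$$\|f\|_2^2\asymp\sum_n\|S_nf\|_2^2\asymp\sum_\lambda\|P_\lambda f\|_2^2 .$$
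So the union of the chosen bases is a Riesz basis in $L^2$.

List it in the order $\Lambda_0,\Lambda_1,\Lambda_{-1},\dots$. By
Lemma~\ref{proj}, its coordinate projections are uniformly bounded in
$L^p$. Each partial sum operator is a sum $\sum_{n=-a}^bS_n$ plus a
bounded number of coordinate projections. Thus the partial sums are
uniformly bounded in $L^p$. The system is complete in $L^p$ by
Theorem~\ref{par}(A), so it is a basis.

Clearly (ii) implies (iii), and (i) implies (iii) with $p=2$. Since (iv)
does not involve $p$, it remains to prove one implication.

(iii) $\Rightarrow$ (iv). Let $(f_j)$ be the system in (iii), and let
$(g_j)$ be its biorthogonal system, with
$\|f_j\|_p\|g_j\|_q\le\kappa$. By Lemma~\ref{dens}, $\Delta\not\equiv0$
and \eqref{count} holds. We have
$$P_\lambda=\sum_{f_j\in E_\lambda}\langle\cdot,g_j\rangle f_j,$$
because the two sides agree on a complete system. The sum has at most
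$k_\lambda$ terms, so \eqref{um} holds.

Suppose that $bc$ is not regular. Fix $H\ge1$ so large that the bound in
Lemma~\ref{few} is at most $(\sigma-\pi\beta)H/\pi$. Let $K\ge2$ be fixed
and $r\to\infty$. The constants $c$ below do not depend on $K$ or $r$.
Set
$$\Omega=\{\lambda\in Sp\,L:\ |\lambda|\le2r,\ s_\lambda>K\},\qquad
s(r)=\max_{|\lambda|\le2r}s_\lambda .$$
By Lemma~\ref{dens}, $s(r)^{2/3}=o(r)$. Splitting $\Omega$ according to
the dyadic size of $s_\lambda$ and using Lemma~\ref{sparse}, we obtain
\begin{equation}\label{tail}
\sum_{\lambda\in\Omega}s_\lambda^{2/3}
\le c\sum_{K/2<2^j\le s(r)}(r2^{-j}+1)\,2^{2j/3}\le c\,rK^{-1/3}+o(r).
\end{equation}

Cover $[-r,r]$ by the intervals $[2H\nu-H,2H\nu+H]$, where
$\nu\in\mathbb Z$ and $|2H\nu|\le r+H$. There are at most $r/H+2$ of them.
Let $n_\nu$ be the total multiplicity of the eigenvalues with
$|\lambda|\le r$ whose real parts lie in the $\nu$-th interval. Call $\nu$
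\emph{bad} if the strip $|\re\lambda-2H\nu|\le H+1$ meets $\Omega$, and
\emph{good} otherwise.

For large $r$ all the rectangles $Q(2H\nu)$ lie in the disc
$|\lambda|\le2r$. If $\nu$ is good, the eigenvalues in $Q(2H\nu)$ and
those counted in $n_\nu$ all have scale at most $K$. So Lemma~\ref{few}
applies to every good $\nu$ outside a finite set independent of $r$, and
$$\sum_{\nu\ \mathrm{good}}n_\nu\le(\sigma-\pi\beta)r/\pi+O(1).$$

If $\nu$ is bad, let $\lambda(\nu)$ be a point of $\Omega$ of maximal
scale in its strip. Every eigenvalue counted in $n_\nu$ satisfies
$s_\lambda\le s_{\lambda(\nu)}$ and $k_\lambda\le s_\lambda^{2/3}$. By
Lemma~\ref{sparse}, at most $N(H+1)$ of them have
$2^j\le s_\lambda<2^{j+1}$, for each $j\ge0$. Summing a geometric series,
we get $n_\nu\le c\,s_{\lambda(\nu)}^{2/3}$. Each point of $\Omega$ lies
in at most three of the strips, so \eqref{tail} yields
$$n(r)\le(\sigma-\pi\beta)r/\pi+c\,rK^{-1/3}+o(r).$$
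For large $K$ this contradicts \eqref{count}.

Thus $bc$ is regular. By Theorem~\ref{par}(A), the numbers
$|\im\lambda|$ and $k_\lambda$ are bounded. Now \eqref{um} and
Lemma~\ref{proj} give $\sup\rho(\lambda)<\infty$.
\end{proof}

\section{Applications}

Consider the classical Dirac operator,
$$J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
v=\begin{pmatrix}0&P\\Q&0\end{pmatrix},\qquad P,Q\in L^1([0,\pi]).$$
Let $a_{jk}$ be the determinant formed by the $j$-th and $k$-th columns of
$(C\;\;D)$. Then $\det T_+=a_{32}$ and $\det T_-=a_{14}$.

\begin{proposition}\label{class}
The root functions of the classical Dirac operator contain a Riesz basis
in $L^2$ (equivalently, a basis in $L^p$) if and only if
$a_{14}a_{32}\ne0$ and there is $c$ such that
\begin{equation}\label{two}
|M(\lambda)|\le c\,|\Delta'(\lambda)|\quad
\text{for all simple eigenvalues }\lambda .
\end{equation}
\end{proposition}

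\begin{proof}
For $2\times2$ matrices $|\adj M|=|M|$, so \eqref{two} says that $\rho$ is
bounded on the simple eigenvalues. By Theorem~\ref{main}, it remains to
show that for regular $bc$ it is always bounded on the multiple ones. By
Lemma~\ref{strip}(a), in horizontal strips
$$\Delta(\lambda)=a_{12}+a_{34}+a_{32}e^{-i\pi\lambda}+a_{14}e^{i\pi\lambda}+o(1).$$
The main term is periodic and its zeros have order at most two. Hence a
multiple eigenvalue of large modulus is double, and it is the only
eigenvalue in a disc of fixed radius on whose boundary $M^{-1}$ is
uniformly bounded. The Cauchy estimates bound $\rho(\lambda)$.
\end{proof}

\begin{Example}
For periodic or antiperiodic $bc$ we have $M=Y(\pi,\lambda)\mp I$. Write
$Y(\pi,\lambda)=(y_{jk})$ and $\phi=(y_{11}-y_{22})/2$. Since $\det Y=1$,
$$\Delta=2\mp(y_{11}+y_{22}),\qquad
\tfrac14(y_{11}+y_{22})^2-1=\phi^2+y_{12}y_{21}.$$
At an eigenvalue this gives $\phi^2=-y_{12}y_{21}$,
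$|M|\asymp|y_{12}|+|y_{21}|$ and
$-\Delta'=2\phi\phi'+(y_{12}y_{21})'$. By Lemma~\ref{strip}(a), along the
spectrum $|\phi'|\to\pi$ and $y_{12}',y_{21}'\to0$. Therefore
$$|\Delta'|=2\pi|y_{12}y_{21}|^{1/2}+o(|y_{12}|+|y_{21}|).$$
So \eqref{two} holds if and only if
$|y_{12}(\lambda)|\asymp|y_{21}(\lambda)|$ at the simple eigenvalues of
large modulus. This recovers Makin's criterion \cite{Ma1}. For
$P,Q\in L^2$ it is equivalent to the condition on $\beta_n^\pm$ in
\cite{DM1}, since both characterize the same property.
\end{Example}

\begin{Example}
The conditions $y_1(0)=y_2(\pi)=0$ have $a_{32}=0$. If $P,Q$ are
continuous and $P(0)Q(\pi)\ne0$, then the root functions form a complete
and minimal system in $L^2$; see \cite[Section 2]{LM3}. By Theorems
\ref{par} and \ref{main}, they contain no complete uniformly minimal
system in any $L^p$, $1<p<\infty$, and no grouping of the root subspaces
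makes all spectral expansions converge. Thus uniform minimality in
Theorem~\ref{main}(iii) cannot be weakened to minimality.

Completeness cannot be dropped either. For $v=0$ and the non-regular
conditions $y_1(0)=y_1(\pi)$, $y_2(0)=0$, the root functions are the
multiples of the mutually orthogonal functions $(e^{2inx},0)$,
$n\in\mathbb Z$.
\end{Example}

\end{document}
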